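\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\title[Super-convergence for SHE with multiplicative white noise]{Super-convergence in Wasserstein distance of an exponential integrator for the stochastic heat equation driven by multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pathwise simulation of the stochastic heat equation driven by multiplicative space-time white noise. Davie and Gaines showed that the orders $\frac12$ in space and $\frac14$ in time cannot be improved for this equation, even for space averages, when the scheme and the solution share the same noise. We prove that this barrier disappears in the Wasserstein distance. For smooth nondegenerate coefficients, an explicit exponential integrator can be coupled with the solution so that all space averages converge, uniformly in time, with orders arbitrarily close to $\frac32$ in space and $\frac12$ in time. Both exponents are optimal. The proof combines a Malliavin calculus estimate of the accumulated truncation error with a rotation of the noise along weighted Haar bases.
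\end{abstract}
\maketitle

\section{Introduction}
The stochastic heat equation (SHE) with multiplicative space-time white noise is a basic model for random interfaces, directed polymers and populations in a random environment. Its solution is H\"older continuous with exponents just below $\frac12$ in space and $\frac14$ in time \cite{Walsh}, and these are the strong orders of the classical schemes \cite{ACQ,Gyongy}. Hence a sample of accuracy $\varrho$ costs about $\varrho^{-6}$ operations. For the error in $L^2$ of space and time, a matching lower bound is given in \cite{MGR}.

A scheme is super-convergent when its order exceeds the H\"older exponent of the solution. For additive noise much is known about this phenomenon. Davie and Gaines \cite{DG} found that one gains accuracy by approximating space averages instead of point values, or by sampling other linear functionals of the noise than its integrals over rectangles. The accelerated exponential Euler scheme of \cite{JK} has temporal order almost one \cite{DGK}, and the spatial order has recently been raised to almost $\frac32$ \cite{AGK}; see also \cite{DGK2} for the Burgers and Cahn--Hilliard equations. Hong and Huang \cite{HH} reached temporal order one for additive fractional noise. The multiplicative case is different. For the noise coefficient $\sigma(u)=u$, it is proved in \cite{DG} that neither of the two improvements is possible. Better orders are known for expectations of smooth test functions, namely almost $\frac12$ in time \cite{BD} and almost $1$ in space \cite{CJK}, but these do not control sample paths.

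The obstruction in \cite{DG} concerns a scheme and a solution driven by the same noise. To simulate paths, it is enough that the output can be coupled with an exact solution that stays close to it, that is, that the Wasserstein distance of the two laws is small. For stochastic ordinary differential equations, this freedom is known to improve the order \cite{AJK,CMT,Davie}. Whether it helps against the Davie--Gaines barrier has, as far as we are aware, remained open.

We answer this question for the equation
\begin{equation}\label{eq:she}
du_t=\Delta u_t\,dt+f(u_t)\,dt+\sigma(u_t)\,dW_t,\qquad t\in(0,T],
\end{equation}
on the circle $\T=\R/\mathbb Z$, which we identify with $[0,1)$. Here $W$ is a cylindrical Wiener process on $V=L^2(\T)$ with respect to a filtration $(\mathcal F_t)$. With $S_t=e^{t\Delta}$, the mild solution satisfies
\begin{equation}\label{eq:mild}
u_t=S_tu_0+\int_0^tS_{t-r}f(u_r)\,dr+\int_0^tS_{t-r}\big(\sigma(u_r)\,dW_r\big).
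\end{equation}
Let $e_k(x)=e^{2\pi ikx}$, $\lambda_k=4\pi^2k^2$ and $\|\varphi\|_{H^\gamma}^2=\sum_k(1+\lambda_k)^\gamma|\hat\varphi(k)|^2$. Let $P_N$ be the orthogonal projection onto the space $V_N$ of real trigonometric polynomials of degree at most $N$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_\infty$ for the supremum norm and $[\cdot]_\gamma$ for the H\"older seminorm on $\T$. Space averages are measured by
\[
\|y\|_*:=\sup_{0\le a<b\le1}\Big|\int_a^by(x)\,dx\Big|.
\]
We work under the following hypotheses, where $C_b^m$ denotes the functions that are bounded together with $m$ continuous derivatives.

\begin{assumption}[initial value]\label{a1}
The initial value $u_0\in H^1$ is deterministic.
\end{assumption}
\begin{assumption}[nonlinear term]\label{a2}
The drift satisfies $f\in C_b^5(\R)$.
\end{assumption}
\begin{assumption}[noise term]\label{a3}
We have $\sigma\in C_b^5(\R)$ and $\sigma_*:=\inf\sigma>0$.
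\end{assumption}

For a function $G:\R\to\R$ we put
\begin{equation}\label{eq:corr}
G^N:=G+\frac{\sigma^2G''}{8\pi^2N},\qquad\text{and we let}\qquad
\sigma_N:=\sigma\Big(1+\frac{(\sigma^2)''}{16\pi^2N}\Big),
\end{equation}
so that $\sigma_N^2=(\sigma^2)^N+O(N^{-2})$. Let $h=T/M$, $t_n=nh$ and $\fl t=\max\{t_n:t_n\le t\}$. Given a cylindrical Wiener process $\tilde W$, the scheme is $v_0=P_Nu_0$ and
\begin{equation}\label{eq:scheme}
v_{t_{n+1}}=S_hP_N\Big[v_{t_n}+h\,Q_Nf^N(v_{t_n})+\big(Q_N\sigma_N(v_{t_n})\big)\big(\tilde W_{t_{n+1}}-\tilde W_{t_n}\big)\Big].
\end{equation}
The operator $Q_N$, defined in \eqref{eq:Q}, maps the values at $6N$ equidistant points to an element of $V_{3N}$. Thus only $P_{4N}\tilde W$ enters \eqref{eq:scheme}, and one step takes $8N+1$ normal variables and $O(N\log N)$ operations.

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold. For all $N,M\ge1$ there is an $(\mathcal F_t)$-cylindrical Wiener process $\tilde W$ such that, for all $p\ge2$ and $\varepsilon>0$, the scheme \eqref{eq:scheme} satisfies
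\begin{equation}\label{eq:main}
\Big\|\sup_{t\in[0,T]}\big\|u_t-v_{\fl t}\big\|_*\Big\|_p\le C\big(N^{-\frac32+\varepsilon}+h^{\frac12-\varepsilon}\big).
\end{equation}
Conversely, if $N$ and $M$ are large, then for every $V_N$-valued process that is constant on each interval $[t_n,t_{n+1})$, the same error is at least $c(N^{-3/2}+h^{1/2})$.
\end{theorem}

Constants $c,C>0$ never depend on $N$ or $M$. The law of the scheme does not depend on the choice of $\tilde W$, so \eqref{eq:main} bounds the $L^p$-Wasserstein distance between the laws of the two paths. The process $\tilde W$ appears only in the analysis. We do not approximate the solution for a prescribed noise path, so there is no conflict with \cite{DG}.

Theorem \ref{main} triples the classical spatial order and doubles the temporal one. With $M=N^3$, the cost of accuracy $\varrho$ drops from $\varrho^{-6}$ to $\varrho^{-8/3-\varepsilon}$. The theorem also bounds the weak error of every path functional that is Lipschitz for $\sup_t\|\cdot\|_*$, and its spatial order exceeds the weak order quoted above. One further Gaussian step gives point values at cost $\varrho^{-4-\varepsilon}$.

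\begin{theorem}\label{point}
Let Assumptions \ref{a1}--\ref{a3} hold, let $N$ be large and $M=N^3$. Choose a grid time $t_*$ with $1\le(T-t_*)N^2/\log N\le2$, and set
\[
a=S_{T-t_*}v_{t_*},\qquad Z=P_{N^2}\int_{t_*}^TS_{T-r}\,dW_r,\qquad\hat u=a+\sigma(a)Z.
\]
Then $Z$ is independent of $v_{t_*}$, and $\sup_x\|u_T(x)-\hat u(x)\|_p\le CN^{-1+\varepsilon}$ for all $p\ge2$ and $\varepsilon>0$.
\end{theorem}

The next statement covers, in probability, the example of \cite{DG}. Indeed, for $f=0$, $\sigma(u)=u$ and $u_0>0$ the solution is strictly positive \cite{Mueller}.

\begin{corollary}\label{pam}
Let $u_0\in H^1$, and let $f,\sigma\in C^5(\R)$ be Lipschitz. Suppose that almost surely $\sigma(u_t(x))>0$ on $[0,T]\times\T$. Then $\tilde W$ can be chosen so that, for every $\varepsilon>0$,
\[
\lim_{N,M\to\infty}\mathbb P\Big(\sup_{t\in[0,T]}\|u_t-v_{\fl t}\|_*>N^{-\frac32+\varepsilon}+h^{\frac12-\varepsilon}\Big)=0 .
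\]
\end{corollary}

One step of our proof, the truncation estimate, uses the idea of Hong and Huang \cite{HH} that local errors should be accumulated before any norm is taken, with the Malliavin calculus measuring the cancellation in the sum. We apply it in space. The error $G(u_t)-G^N(P_Nu_t)$ has size $N^{-1/2}$ at a point, but its integral over any interval has size almost $N^{-3/2}$. The difficulty with multiplicative noise is that this cancellation is lost in the It\^o isometry, which sees the $L^2$-norm of the error in the noise coefficient. We therefore rotate the noise in such a way that only the averages of the error in $\sigma^2$ over dyadic intervals matter.

Several ingredients have precedents. Rotations of a finite dimensional Brownian motion are used in \cite{CMT}, and the dyadic construction is in the spirit of \cite{KMT}. The weighted Haar bases are those of \cite{GS}. That the law of \eqref{eq:she} can be studied through the covariance operator of its noise underlies \cite{BP}. Freezing a coefficient shortly before the time of interest is borrowed from \cite{FP}, and correction terms caused by unresolved modes are familiar from \cite{HMW}.

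Section \ref{s2} collects the tools from Malliavin calculus and Haar expansions, and Section \ref{s3} the regularity estimates. Section \ref{s4} treats the accumulated error of the spatial truncation. In Section \ref{s5} we construct the coupling and prove the results above. Section \ref{s6} lists some remaining questions.

\section{Preliminaries on Malliavin calculus and Haar expansions}\label{s2}
Throughout the proofs we fix $\kappa\in(0,\frac1{100})$, on which constants may depend, and set
\[
\alpha=\tfrac12-\kappa,\qquad s=\tfrac12-7\kappa,\qquad\mu=8\kappa .
\]
Note that $\frac12+\mu=1-s+\kappa$.

Let $D$ be the Malliavin derivative with respect to $W$, so that $D_rY\in V$, and let $\mathbb D^{1,p}$ be its domain in $L^p(\Omega)$; see \cite{Nualart}. For a deterministic $g\in L^2(0,T;V)$ and $Z=\int_0^T\langle g_r,dW_r\rangle$, the integration by parts formula is $\E[YZ]=\E\int_0^T\langle D_rY,g_r\rangle\,dr$. We also use the Burkholder--Davis--Gundy (BDG) inequality in the form $\|\mathcal M_t\|_p\le C\sqrt p\,\|\langle\mathcal M\rangle_t^{1/2}\|_p$, valid for $p\ge2$ and continuous martingales starting at zero \cite{CK}.

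\begin{lemma}\label{lm:mall}
(a) If $p\ge2$ and $Y\in\mathbb D^{1,p}$ depends only on the increments of $W$ on $[a,b]$, then
\[
\|Y-\E Y\|_p^2\le C(p)\int_a^b\big\|\|D_rY\|_V\big\|_p^2\,dr .
\]
(b) If $G\in C_b^4$, $c\in\R$ and $Z$ is as above with variance $\varsigma$, then
\[
\big|\E G(c+Z)-G(c)-\tfrac12G''(c)\varsigma\big|\le\tfrac18\|G''''\|_\infty\varsigma^2 .
\]
\end{lemma}
\begin{proof}
The Clark--Ocone formula gives $Y-\E Y=\int_a^b\langle\E[D_rY|\mathcal F_r],dW_r\rangle$. Then (a) follows from the BDG, Minkowski and Jensen inequalities. Integration by parts gives $\frac d{d\theta}\E G(c+\sqrt\theta Z)=\frac\varsigma2\E G''(c+\sqrt\theta Z)$. Applying this twice yields (b).
\end{proof}

Let $\mathcal D$ be the set of dyadic intervals in $[0,1)$, and let $I_-,I_+$ be the halves of $I\in\mathcal D$. The Haar functions are $\chi_I=|I|^{-1/2}(\one_{I_-}-\one_{I_+})$. We write $\varphi_I=\langle\varphi,\chi_I\rangle$ and $(\varphi)_I=|I|^{-1}\int_I\varphi$. For $0<\beta<1$ define
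\[
\|y\|_{-\beta}:=\sup_{I\in\mathcal D}|I|^{\beta}\,|(y)_I|,\qquad\text{so that}\qquad|y_I|\le2|I|^{\frac12-\beta}\|y\|_{-\beta}.
\]

\begin{lemma}\label{lm:haar}
Let $0<\beta<1$, $I\in\mathcal D$, and let $y$ be bounded.

(a) $\|y\|_*\le C\|y\|_{-\beta}$, and $\|S_ty\|_\infty\le Ct^{-\beta/2}\|y\|_{-\beta}$ for $0<t\le1$.

(b) If $y$ is random and $p>1/\kappa$, then
\[
\big\|\|y\|_{-\beta}\big\|_p\le C\sup_{K\in\mathcal D}|K|^{\beta-1-\kappa}\Big\|\int_Ky\Big\|_p .
\]

(c) $|(gy)_I|\le C\|y\|_{-s}\big(\|g\|_\infty|I|^{-s}+[g]_{s+\kappa}\big)$.

(d) $\sum_{K\in\mathcal D}|K|^{-2\beta}\varphi_K^2\le C\|\varphi\|_{H^\beta}^2$, and $\|\one_I\|_{H^{-\mu}}\le C|I|^{1-s+\kappa}$.
\end{lemma}
\begin{proof}
(a) Up to a null set, an interval is a disjoint union of dyadic intervals with at most two of each length. This gives the first bound. Let $\varphi$ be a translate of the heat kernel at time $t$. Then
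\[
\sum_{|K|=\ell}|\varphi_K||K|^{1/2}\le\min\big(\|\varphi\|_{L^1},\ell\|\varphi'\|_{L^1}\big)\le C\min(1,\ell t^{-1/2}).
\]
Multiplying by $\ell^{-\beta}$ and summing over dyadic $\ell$ gives the second bound.

(b) Bound the $p$-th power of the supremum by the sum over $K$, and use $\sum_K|K|^{\kappa p}<\infty$.

(c) We have $\int_Igy=(g)_I\int_Iy+\sum_{K\subset I}g_Ky_K$, with $|g_K|\le[g]_{s+\kappa}|K|^{1/2+s+\kappa}$ and $\sum_{K\subset I}|K|^{1+\kappa}\le C|I|$.

(d) Since $\varphi_K^2\le C|K|^{-1}\iint_{K\times K}|\varphi(x)-\varphi(x')|^2$ and $\sum_{K\ni x,x'}|K|^{-1-2\beta}\le C|x-x'|^{-1-2\beta}$, the sum is bounded by the squared Slobodeckij seminorm of $\varphi$. The last bound follows from $|\hat\one_I(k)|\le\min(|I|,1/|k|)$.
\end{proof}

\section{Well-posedness and regularity}\label{s3}
Equation \eqref{eq:she} has a unique continuous mild solution \cite{Walsh}. We need regularity estimates that apply equally to this solution, to its projection and to the scheme. For a field $Y$ on $[0,T]\times\T$ put
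\[
\Lambda(Y):=\sup_{t,x}|Y_t(x)|+\sup_{(t,x)\ne(t',x')}\frac{|Y_t(x)-Y_{t'}(x')|}{|t-t'|^{\alpha/2}+|x-x'|^\alpha}.
\]

\begin{lemma}\label{lm:reg}
Let $\hat W$ be an $(\mathcal F_t)$-cylindrical Wiener process, and let $a,b$ be progressively measurable fields bounded by a fixed constant. For $P\in\{{\rm Id},P_N\}$ and for $\pi(r)=r$ or $\pi(r)=\fl r$, let
\[
Y_t=S_tPu_0+\int_0^tS_{t-\pi(r)}Pa_r\,dr+\int_0^tS_{t-\pi(r)}P(b_r\,d\hat W_r).
\]
Let $Y^\circ$ be the same field with the other choice of $\pi$. For $p\ge2$ and $\theta\in[0,1]$, with $C$ independent of $p$,
\begin{align}
\|\langle Y_t,\varphi\rangle\|_p&\le C\sqrt p\,\|\varphi\|_{H^{-1}},\label{eq:r1}\\
\|\langle Y_t-Y_{t'},\varphi\rangle\|_p&\le C\sqrt p\,|t-t'|^{\frac{1-\theta}2}\|\varphi\|_{H^{-\theta}},\label{eq:r2}\\
\|\langle Y_t-Y^\circ_t,\varphi\rangle\|_p&\le C\sqrt p\,h^{\frac{1-\theta}2}\|\varphi\|_{H^{-\theta}}.\label{eq:r3}
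\end{align}
Moreover $\|\Lambda(Y)\|_p\le C\sqrt p$, and hence $\mathbb P(\Lambda(Y)>R)\le Ce^{-cR^2}$.
\end{lemma}
\begin{proof}
The terms with $u_0$ are bounded using $\|(S_t-S_{t'})u_0\|_{H^\theta}\le C|t-t'|^{(1-\theta)/2}\|u_0\|_{H^1}$. In each of the three cases, the remaining terms have the form $\int_0^T\langle\psi_r,a_r\,dr+b_r\,d\hat W_r\rangle$ with a deterministic $\psi$ satisfying $\hat\psi_r(k)=q_k(r)\hat\varphi(k)$. By the Cauchy--Schwarz and BDG inequalities, their $L^p$-norm is at most
\[
C\sqrt p\,\Big(\sum_k|\hat\varphi(k)|^2\int_0^Tq_k(r)^2\,dr\Big)^{1/2}.
\]
Since $t-\pi(r)\ge t-r$ and $1-e^{-x}\le\min(1,x)$, the integral of $q_k^2$ is at most $C\min(\ell,(1+\lambda_k)^{-1})$, where $\ell=T$, $|t-t'|$ and $h$, respectively. This proves \eqref{eq:r1}--\eqref{eq:r3}.

Now take for $\varphi$ a Dirac mass, or the difference of two, and let $\alpha<\alpha'<\frac12$ and $\theta=1-\alpha'$. We obtain
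\[
\|Y_t(x)-Y_{t'}(x')\|_p\le C\sqrt p\,\big(|t-t'|^{\alpha'/2}+|x-x'|^{\alpha'}\big).
\]
The constant in Kolmogorov's chaining argument is uniform for large $p$, which gives the bound on $\Lambda(Y)$.
\end{proof}

We record two elementary facts. The Fej\'er kernel $F_N\in V_N$ satisfies $\int F_N(y)|y|^\alpha dy\le CN^{-\alpha}$. Comparing $\psi$ with $F_N*\psi$ gives
\begin{equation}\label{eq:jack}
\begin{aligned}
\|\psi-P_N\psi\|_V&\le CN^{-\alpha}\sup_{y\ne0}|y|^{-\alpha}\|\psi(\cdot+y)-\psi\|_V,\\
\|\psi\|_\infty&\le CN^{-\alpha}[\psi]_\alpha\qquad\text{if }P_N\psi=0 .
\end{aligned}
\end{equation}
Next, let $\Gamma_r$ be the heat kernel on $\T$. The Fourier coefficients of $\Gamma_r$ and $P_N\Gamma_r$ decrease in $|k|$. By Abel summation, both kernels are bounded by $C\min(r^{-1/2},|y|^{-1})$ for $r\le1$ and $|y|\le\frac12$. Therefore
\begin{equation}\label{eq:ker}
\int_{-1/2}^{1/2}\big(\Gamma_r(y)^2+(P_N\Gamma_r)(y)^2\big)|y|^\gamma\,dy\le Cr^{\frac{\gamma-1}2},\qquad0\le\gamma<1 .
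\end{equation}

\section{Spatial discretization}\label{s4}
Let $w_t=P_Nu_t$. In this section we estimate the error made when $u_t$ is replaced by $w_t$ inside a nonlinear function, and then the error of the operator $Q_N$.

For $0<\delta\le\min(t,1)$ we split $u_t=A+X+Y$, where
\begin{equation}\label{eq:split}
A=S_\delta u_{t-\delta},\qquad X=\int_{t-\delta}^tS_{t-r}\big(\sigma(u_{t-\delta})\,dW_r\big).
\end{equation}
Conditionally on $\mathcal F_{t-\delta}$, the field $X$ is centered Gaussian. The remainder $Y$ consists of the drift on $[t-\delta,t]$ and of the stochastic convolution of $\sigma(u_r)-\sigma(u_{t-\delta})$. The BDG inequality, Lemma \ref{lm:reg} and \eqref{eq:ker} give
\begin{equation}\label{eq:Y}
\sup_x\|Y(x)\|_p\le C\delta+C\delta^{\frac14+\frac\alpha2}\le C\delta^\alpha .
\end{equation}

\begin{theorem}\label{tm:cons}
Let Assumptions \ref{a1}--\ref{a3} hold, let $G\in C_b^4$, $p\ge2$ and $\delta=N^{-2+2\kappa}$. For all $t\in[\delta,T]$ and all intervals $I\subset[0,1)$,
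\[
\Big\|\int_I\big(G(u_t)-G^N(w_t)\big)\,dx\Big\|_p\le CN^{-\frac32+4\kappa}.
\]
\end{theorem}
\begin{proof}
We regard the accumulated error as the single functional
\[
\mathcal E(y):=\int_I\big(G(y)-G(P_Ny)\big)\,dx .
\]
Its gradient in $V$ is
\[
\mathcal E'(y)=({\rm Id}-P_N)\big(\one_IG'(y)\big)+P_N\Big(\one_I\big(G'(y)-G'(P_Ny)\big)\Big).
\]
Since $\|\one_I(\cdot+x)-\one_I\|_V\le(2|x|)^{1/2}$, the first line of \eqref{eq:jack} gives
\begin{equation}\label{eq:grad}
\|\mathcal E'(y)\|_V\le CN^{-\alpha}\big(1+[y]_\alpha\big).
\end{equation}
Use \eqref{eq:split} and write $\E_\delta=\E[\,\cdot\,|\mathcal F_{t-\delta}]$. The integral in the theorem equals $J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=\mathcal E(u_t)-\mathcal E(A+X),\qquad J_2=\mathcal E(A+X)-\E_\delta\mathcal E(A+X),\\
J_3&=\E_\delta\mathcal E(A+X)-\frac1{8\pi^2N}\int_IG''(A)\sigma^2(u_{t-\delta})\,dx,\\
J_4&=\frac1{8\pi^2N}\int_I\big(G''(A)\sigma^2(u_{t-\delta})-G''(w_t)\sigma^2(w_t)\big)\,dx .
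\end{align*}

The field $A+X$ is the value at time $t$ of a process as in Lemma \ref{lm:reg}, with $a_r=f(u_r)\one_{r\le t-\delta}$ and $b_r=\sigma(u_{r\wedge(t-\delta)})$. So $[A+X]_\alpha$ has bounded moments. By \eqref{eq:Y}, \eqref{eq:grad} and H\"older's inequality,
\[
\|J_1\|_p\le CN^{-\alpha}\delta^\alpha\le CN^{-\frac32+4\kappa}.
\]

For $J_2$ we condition on $\mathcal F_{t-\delta}$ and differentiate with respect to the noise on $[t-\delta,t]$. The chain rule gives
\[
D_r\mathcal E(A+X)=\sigma(u_{t-\delta})\,S_{t-r}\mathcal E'(A+X),\qquad t-\delta\le r\le t .
\]
Lemma \ref{lm:mall}(a) and \eqref{eq:grad} yield $\|J_2\|_p\le C\delta^{1/2}N^{-\alpha}\le CN^{-3/2+4\kappa}$.

We turn to $J_3$. The conditional variances of $X(x)$ and $P_NX(x)$ are
\[
\varsigma(x)=\int_0^\delta\big(\Gamma_r^2*\sigma^2(u_{t-\delta})\big)(x)\,dr,\qquad
\varsigma_N(x)=\int_0^\delta\big((P_N\Gamma_r)^2*\sigma^2(u_{t-\delta})\big)(x)\,dr .
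\]
Both are at most $C\delta^{1/2}$ by \eqref{eq:ker}. Because $N^2\delta=N^{2\kappa}$, we have $\sum_{|k|>N}e^{-\lambda_k\delta}\le CN^{-2}$, so that $\|A-P_NA\|_\infty\le CN^{-2}\Lambda(u)$. Lemma \ref{lm:mall}(b) now gives
\[
\E_\delta\mathcal E(A+X)=\frac12\int_IG''(A)(\varsigma-\varsigma_N)\,dx+O\big(\delta+N^{-2}\Lambda(u)\big).
\]
Applying \eqref{eq:ker} with $\gamma=\alpha$, and then Parseval's identity, we find
\[
\varsigma-\varsigma_N=\sigma^2(u_{t-\delta})\sum_{|k|>N}\frac{1-e^{-2\lambda_k\delta}}{2\lambda_k}+O\big(\delta^{\frac{1+\alpha}2}\Lambda(u)\big).
\]
The sum equals $(4\pi^2N)^{-1}+O(N^{-2})$. Hence $\|J_3\|_p\le C\delta^{(1+\alpha)/2}\le CN^{-3/2+4\kappa}$.

Finally, by the second line of \eqref{eq:jack}, both $A$ and $u_{t-\delta}$ differ from $w_t$ by at most $C(\delta^{\alpha/2}+N^{-\alpha})(\Lambda(u)+\Lambda(w))$. Thus $\|J_4\|_p\le CN^{-3/2+2\kappa}$.
\end{proof}

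\begin{remark}
Taking the norm before integrating over $I$ would only give the order $\frac12$, which is the spatial regularity of $u$.
\end{remark}

Fix a smooth even function $\vartheta$ that equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. With $x_j=j/(6N)$, define
\begin{equation}\label{eq:Q}
Q_Ny(x):=\frac1{6N}\sum_{j=1}^{6N}y(x_j)\,\mathcal K_N(x-x_j),\qquad\mathcal K_N:=\sum_k\vartheta(k/N)\,e_k .
\end{equation}

\begin{lemma}\label{lm:Q}
We have $\|Q_Ny\|_\infty\le C\|y\|_\infty$. If $y\in V_N$ and $G\in C_b^3$, then
\[
\|Q_NG(y)-G(y)\|_\infty\le C\|G'''\|_\infty N^{-3\alpha}[y]_\alpha^3 .
\]
\end{lemma}
\begin{proof}
Poisson summation gives $|\mathcal K_N(x)|\le CN(1+N|x|)^{-4}$ for $|x|\le\frac12$, and the first bound follows. The operator $Q_N$ is the identity on $V_{2N}$. Fix $x$ and expand $G(y(\cdot))$ to second order around the number $y(x)$. The Taylor polynomial lies in $V_{2N}$, so it is reproduced. The remainder at $x_j$ is at most $\|G'''\|_\infty[y]_\alpha^3|x-x_j|^{3\alpha}$. Summing against $|\mathcal K_N|$ gives the claim.
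\end{proof}

\section{Full discretization}\label{s5}
We first construct the coupling. Let $b$ be a positive continuous function on $\T$, let $\rho=b^2$ and write $\rho(I)=\int_I\rho$. The functions
\[
\chi^\rho_\emptyset=\rho(\T)^{-1/2},\qquad
\chi_I^\rho=\Big(\frac{\rho(I_-)\rho(I_+)}{\rho(I)}\Big)^{1/2}\Big(\frac{\one_{I_-}}{\rho(I_-)}-\frac{\one_{I_+}}{\rho(I_+)}\Big),\quad I\in\mathcal D,
\]
are orthonormal in $L^2(\rho\,dx)$ and span the dyadic step functions. Hence the functions $b\chi_I^\rho$ form an orthonormal basis of $V$. Let $U_b:\ell^2(\mathcal D\cup\{\emptyset\})\to V$ be the unitary operator that maps the canonical basis to this one.

Put $\Sigma_t=Q_N\sigma_N(v_{\fl t})$ and $\tilde f_t=Q_Nf^N(v_{\fl t})$. By Lemma \ref{lm:Q}, both are bounded uniformly in $N$. Define
\begin{equation}\label{eq:rot}
\langle\tilde W_t,\varphi\rangle:=\int_0^t\langle O_r^*\varphi,dW_r\rangle,\qquad
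O_r:=\begin{cases}U_{\Sigma_r}U_{\sigma(u_r)}^*&\text{if }\min\Sigma_r>0,\\ {\rm Id}&\text{otherwise.}\end{cases}
\end{equation}
Equations \eqref{eq:scheme} and \eqref{eq:rot} determine $v$ and $\tilde W$ recursively, one time step after the other. The operators $O_r$ are unitary and progressively measurable. By L\'evy's characterization, $\tilde W$ is an $(\mathcal F_t)$-cylindrical Wiener process.

We extend the scheme to all times, and introduce an auxiliary process, by
\begin{align*}
v_t&=S_tP_Nu_0+\int_0^tS_{t-\fl r}P_N\tilde f_r\,dr+\int_0^tS_{t-\fl r}P_N(\Sigma_r\,d\tilde W_r),\\
\bar v_t&=S_tP_Nu_0+\int_0^tS_{t-r}P_N\tilde f_r\,dr+\int_0^tS_{t-r}P_N(\Sigma_r\,d\tilde W_r).
\end{align*}
Lemma \ref{lm:reg} applies to $u$, $w$, $v$ and $\bar v$. Let $d_t=\bar v_t-v_{\fl t}$. From \eqref{eq:r2}--\eqref{eq:r3} with $\theta=\mu$ and Lemma \ref{lm:haar}(b),(d), we get
\begin{equation}\label{eq:d}
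\sup_{t\in[0,T]}\big\|\|d_t\|_{-s}\big\|_p\le Ch^{\frac12-4\kappa}.
\end{equation}

\begin{theorem}\label{tm:err}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $\eta=N^{-3/2}+h^{1/2}$. For every $p\ge2$, the error $z_t=w_t-\bar v_t$ satisfies
\[
\sup_{t\in[0,T]}\big\|\|z_t\|_{-s}\big\|_p\le C\eta^{1-15\kappa}.
\]
\end{theorem}
\begin{proof}
We may assume that $p>1/\kappa$. By Lemma \ref{lm:reg}, we may also assume that $\eta$ is small. Let $L=\log(1/\eta)$, $R=C_0\sqrt L$ and
\[
\tau=\inf\{t:[w_t]_\alpha+[v_t]_\alpha>R\}.
\]
Lemma \ref{lm:reg} allows us to choose $C_0$ such that $\mathbb P(\tau\le T)\le C\eta^{2p}$. For $t<\tau$, Lemma \ref{lm:Q} and \eqref{eq:corr} give
\begin{equation}\label{eq:quad}
\|\tilde f_t-f^N(v_{\fl t})\|_\infty+\|\Sigma_t^2-(\sigma^2)^N(v_{\fl t})\|_\infty\le CR^3N^{-3\alpha}.
\end{equation}
They also give $\Sigma_t\ge\sigma_*/2$, since $R^3N^{-3\alpha}\le CL^{3/2}\eta^{1-2\kappa}$ is small.

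Define a $V_N$-valued process $\hat z$ as follows. For $\varphi\in V$ and $\varphi_r=S_{t-r}P_N\varphi$, let
\begin{equation}\label{eq:zhat}
\begin{aligned}
\langle\hat z_t,\varphi\rangle={}&\int_0^t\one_{r<\tau}\langle\varphi_r,f(u_r)-\tilde f_r\rangle\,dr\\
&+\int_0^t\one_{r<\tau}\big\langle\sigma(u_r)\varphi_r-O_r^*(\Sigma_r\varphi_r),dW_r\big\rangle .
\end{aligned}
\end{equation}
Then $\hat z_t=z_t$ on $\{t\le\tau\}$. The function $\Phi(t):=\|\|\hat z_t\|_{-s}\|_p^2$ is bounded, because $V_N$ is finite dimensional and the coefficients are bounded.

We next estimate the dyadic averages of the errors in the coefficients. Let $(G,\tilde G_r)$ stand for either $(f,\tilde f_r)$ or $(\sigma^2,\Sigma_r^2)$, and let $r<\tau$. We decompose
\begin{align*}
G(u_r)-\tilde G_r={}&\big(G(u_r)-G^N(w_r)\big)+\big(G^N(w_r)-G^N(v_{\fl r})\big)+\big(G^N(v_{\fl r})-\tilde G_r\big)\\
=:{}&I_1+I_2+I_3 .
\end{align*}
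The term $I_3$ is bounded in \eqref{eq:quad}.

Let $\delta=N^{-2+2\kappa}$. For $r<\delta$, \eqref{eq:jack} gives $\|I_1\|_\infty\le CN^{-\alpha}\Lambda_0$, where $\Lambda_0=1+\Lambda(u)+\Lambda(w)$. For $r\ge\delta$ and $K\in\mathcal D$, Theorem \ref{tm:cons} and the boundedness of $I_1$ give
\[
\Big\|\int_KI_1\Big\|_p\le C\min\big(|K|,N^{-\frac32+4\kappa}\big)\le C|K|^{11\kappa}N^{-\frac32+21\kappa}.
\]
With $\beta_2=1-10\kappa$, Lemma \ref{lm:haar}(b) then yields
\begin{equation}\label{eq:I1}
\big\|\|I_1\|_{-\beta_2}\big\|_p\le CN^{-\frac32+21\kappa},\qquad r\ge\delta .
\end{equation}

For the second term we write $I_2=g\,(\hat z_r+d_r)$ with
\[
g=\int_0^1(G^N)'\big(\theta w_r+(1-\theta)v_{\fl r}\big)\,d\theta .
\]
Here $\|g\|_\infty\le C$ and $[g]_\alpha\le CR$. Since $(s+\kappa)/\alpha\le1-10\kappa$, interpolation gives $[g]_{s+\kappa}\le CR^{1-10\kappa}$, and Lemma \ref{lm:haar}(c) applies.

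Altogether, with $\beta_0=0$ and $\beta_1=s$, we have for $r<\tau$ and all $K\in\mathcal D$
\begin{equation}\label{eq:avg}
\big|(f(u_r)-\tilde f_r)_K\big|+\big|(\sigma^2(u_r)-\Sigma_r^2)_K\big|\le\sum_{i=0}^2m_i(r)\,|K|^{-\beta_i},
\end{equation}
where
\begin{align*}
m_0(r)&=CR^{1-10\kappa}\|\hat z_r+d_r\|_{-s}+CR^3N^{-3\alpha}+C\one_{r<\delta}N^{-\alpha}\Lambda_0,\\
m_1(r)&=C\|\hat z_r+d_r\|_{-s},\\
m_2(r)&=\one_{r\ge\delta}\sum_{G\in\{f,\sigma^2\}}\|G(u_r)-G^N(w_r)\|_{-\beta_2}.
\end{align*}

For $r<\tau$, the stochastic integrand in \eqref{eq:zhat} has the $V$-norm
\[
\big\|U^*_{\sigma(u_r)}(\sigma(u_r)\varphi_r)-U^*_{\Sigma_r}(\Sigma_r\varphi_r)\big\|_{\ell^2}.
\]
Lemma \ref{lm:rot}, which we prove below, shows that \eqref{eq:avg} bounds both this norm and the drift integrand by $C\sum_im_i(r)\|\varphi_r\|_{H^{\beta_i+\kappa}}$. Take $\varphi=\one_K$. The smoothing of the semigroup and Lemma \ref{lm:haar}(d) give
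\[
\|\varphi_r\|_{H^{\beta_i+\kappa}}^2\le C(t-r)^{-\beta_i-\kappa-\mu}\|\one_K\|^2_{H^{-\mu}}\le C(t-r)^{-\beta_i-9\kappa}|K|^{2(1-s+\kappa)}.
\]
By the BDG, Cauchy--Schwarz and Minkowski inequalities and Lemma \ref{lm:haar}(b),
\[
\Phi(t)\le C\sum_{i=0}^2\int_0^t(t-r)^{-\beta_i-9\kappa}\|m_i(r)\|_p^2\,dr .
\]
The three exponents $\beta_i+9\kappa$ are $9\kappa$, $\frac12+2\kappa$ and $1-\kappa$, so the kernels are integrable. The initial layer $r<\delta$ contributes at most $CN^{-2\alpha}\delta^{1-9\kappa}\le CN^{-3+22\kappa}$. Using \eqref{eq:d} and \eqref{eq:I1}, we arrive at
\[
\Phi(t)\le CL^3\eta^{2-28\kappa}+C\int_0^t\Big((t-r)^{-\frac12-2\kappa}+L^{1-10\kappa}(t-r)^{-9\kappa}\Big)\Phi(r)\,dr .
\]
Multiply by $e^{-\omega t}$ and take the supremum over $t$. The integral term is then at most
\[
C\big(\omega^{-\frac12+2\kappa}+L^{1-10\kappa}\omega^{-1+9\kappa}\big)\sup_te^{-\omega t}\Phi(t).
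\]
It is absorbed by the left side if $\omega=C_1L^{(1-10\kappa)/(1-9\kappa)}$ with $C_1$ large. The exponent of $L$ in $\omega$ is smaller than one. Therefore $L^3e^{\omega T}\le C\eta^{-2\kappa}$, and $\Phi(t)\le C\eta^{2-30\kappa}$.

It remains to treat the event $\{\tau\le T\}$. There we use $\|z_t\|_{-s}\le\Lambda(w)+\Lambda(\bar v)$. By H\"older's inequality and Lemma \ref{lm:reg}, this event contributes at most $C\eta$.
\end{proof}

\begin{lemma}\label{lm:rot}
Let $m_i\ge0$ and $0\le\beta_i<1-\kappa$ for $i=0,1,2$. Let $y$ be a bounded function such that
\[
|(y)_K|\le m(|K|):=\sum_im_i|K|^{-\beta_i}\qquad\text{for all }K\in\mathcal D .
\]
Put $B(\varphi)=\sum_im_i\|\varphi\|_{H^{\beta_i+\kappa}}$ for smooth $\varphi$. Then $|\langle\varphi,y\rangle|\le CB(\varphi)$. If moreover $y=b^2-\tilde b^2$ for continuous functions $b,\tilde b$ with values in $[c_0,c_0^{-1}]$, where $c_0>0$, then
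\[
\big\|U_b^*(b\varphi)-U_{\tilde b}^*(\tilde b\varphi)\big\|_{\ell^2}\le C(c_0)\,B(\varphi).
\]
\end{lemma}
\begin{proof}
For $I\in\mathcal D$ let $T_I=\sum_{K\subset I}|\varphi_K||K|^{1/2}m(|K|)$. Since $\sum_{K\subset I}|K|^{1+2\kappa}\le C|I|^{1+2\kappa}$, the Cauchy--Schwarz inequality gives
\[
|I|^{-1}T_I^2\le C|I|^{2\kappa}\sum_{K\subset I}\varphi_K^2|K|^{-2\kappa}m(|K|)^2 .
\]
For each $K$ we have $\sum_{I\supset K}|I|^{2\kappa}\le C$. Summing over $I$ and using Lemma \ref{lm:haar}(d), we obtain
\begin{equation}\label{eq:T}
\sum_{I\in\mathcal D}|I|^{-1}T_I^2\le CB(\varphi)^2 .
\end{equation}
The hypothesis implies $|y_K|\le2|K|^{1/2}m(|K|)$. Hence $|\langle\varphi,y\rangle|\le m(1)\|\varphi\|_V+2T_{[0,1)}\le CB(\varphi)$, which is the first claim.

Let $\rho=b^2$ and $\tilde\rho=\tilde b^2$. The coordinates of $U_b^*(b\varphi)$ are $a_I(\rho)=\int\varphi\chi_I^\rho\rho\,dx$. Since $a_\emptyset(\rho)=\langle\varphi,\rho\rangle\rho(\T)^{-1/2}$, the first claim gives $|a_\emptyset(\rho)-a_\emptyset(\tilde\rho)|\le CB(\varphi)$.

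Now let $I\in\mathcal D$. As $\int\chi_I^\rho\rho\,dx=0$, and likewise for $\tilde\rho$, we may replace $\varphi$ in both coordinates by $\psi=\varphi-(\varphi)_I$. On $I$ we have $\psi=\sum_{K\subset I}\varphi_K\chi_K$. By the definition of $\chi_I^\rho$,
\[
a_I(\rho)=|I|^{-1/2}\sum_\pm\Theta_\pm\big((\rho)_{I_-},(\rho)_{I_+}\big)\int_{I_\pm}\psi\rho\,dx,
\]
where $\Theta_\pm$ are smooth functions on $(0,\infty)^2$ that do not depend on $I$. Their arguments stay in a compact set, so
\[
|a_I(\rho)-a_I(\tilde\rho)|\le C|I|^{-1/2}\Big(\sum_\pm\Big|\int_{I_\pm}\psi y\,dx\Big|+m(|I|)\int_I|\psi|\,dx\Big).
\]
For $K\subset I$ we have $|\int_{I_\pm}\chi_Ky|\le2|K|^{1/2}m(|K|)$, $\int|\chi_K|=|K|^{1/2}$ and $m(|I|)\le m(|K|)$. Thus the bracket is at most $CT_I$, and \eqref{eq:T} finishes the proof.
\end{proof}

\begin{remark}
If $f^N$ and $\sigma_N$ are replaced by $f$ and $\sigma$ in \eqref{eq:scheme}, the only change is an additional term $CN^{-1}$ in $m_0$. The proofs then hold with $\eta=N^{-1}+h^{1/2}$. So the uncorrected exponential integrator already has Wasserstein orders almost $1$ in space and $\frac12$ in time.
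\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eta\le1$ and $p\ge6/\kappa$. Let $\Xi(t,x)=\int_0^x(u_t-v_t)$, and write
\[
u_t-v_t=({\rm Id}-P_N)u_t+z_t+(\bar v_t-v_t).
\]
For the first term we use \eqref{eq:r1} and $\|({\rm Id}-P_N)\one_{[0,x]}\|_{H^{-1}}\le CN^{-3/2}$. For the second we use Theorem \ref{tm:err} and Lemma \ref{lm:haar}(a), and for the third \eqref{eq:r3} with $\theta=0$. This gives
\[
\sup_{t,x}\|\Xi(t,x)\|_p\le C\eta^{1-15\kappa}.
\]
By \eqref{eq:r2} with $\theta=0$, the bound on $\Lambda$ and Kolmogorov's criterion, the fields $\int_0^xu_t$ and $\int_0^xv_t$ are $\alpha$-H\"older in $(t,x)$, with H\"older constants bounded in $L^p(\Omega)$. Comparing with a grid of mesh $\eta^3$, which has at most $C\eta^{-6}$ points, we obtain
\[
\big\|\sup|\Xi|\big\|_p\le C\eta^{1-15\kappa-6/p}+C\eta^{3\alpha}\le C\eta^{1-16\kappa}.
\]
The same H\"older bound gives $\|\sup_t\|v_t-v_{\fl t}\|_*\|_p\le Ch^\alpha$. Since $\kappa$ is arbitrary and $\tilde W$ does not depend on it, \eqref{eq:main} follows.

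For the lower bound, let $\hat v$ be any process of the stated form. Parseval's identity for the primitive of $y$ shows that $\sum_{k\ne0}k^{-2}|\hat y(k)|^2\le C\|y\|_*^2$. By \eqref{eq:mild}, the It\^o isometry and $\sigma\ge\sigma_*$, the $k$-th Fourier coefficient of $u_T$ has $L^2(\Omega)$-norm at least $c|k|^{-1}-Ck^{-2}$. Summing over $|k|>N$ gives $\E\|u_T-\hat v_T\|_*^2\ge cN^{-3}$ for large $N$. Finally, $\hat v_{h/2}=\hat v_0$, so
\[
\sup_t\|u_t-\hat v_t\|_*\ge\frac12\Big|\int_\T(u_{h/2}-u_0)\,dx\Big| .
\]
The right side has $L^2(\Omega)$-norm at least $ch^{1/2}-Ch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
The field $Z$ is independent of $\mathcal F_{t_*}$, and hence of $v_{t_*}$. Use \eqref{eq:split} with $t=T$ and $\delta=T-t_*$, and let $Z'=\int_{t_*}^TS_{T-r}\,dW_r$. Then
\[
u_T-\hat u=Y+\big(X-\sigma(A)Z'\big)+\sigma(A)(Z'-Z)+(A-a)+\big(\sigma(A)-\sigma(a)\big)Z .
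\]
We estimate each term in $L^p(\Omega)$ at a fixed point $x$. The first is at most $C\delta^\alpha$ by \eqref{eq:Y}. The same bound holds for the second, by the BDG inequality, \eqref{eq:ker} with $\gamma=2\alpha$, and
\[
|\sigma(u_{t_*}(x-y))-\sigma(A(x))|\le C\Lambda(u)\big(|y|^\alpha+\delta^{\alpha/2}\big).
\]
The third is at most $C(\sum_{|k|>N^2}\lambda_k^{-1})^{1/2}\le CN^{-1}$.

For the last two terms it suffices to bound all moments of
\[
A-a=S_\delta({\rm Id}-P_N)u_{t_*}+S_\delta(z_{t_*}+d_{t_*}).
\]
Since $\delta\ge N^{-2}\log N$, \eqref{eq:r1} bounds the first part by $C\|({\rm Id}-P_N)\Gamma_\delta\|_{H^{-1}}\le CN^{-1}$. Lemma \ref{lm:haar}(a), Theorem \ref{tm:err} and \eqref{eq:d} bound the second part by $C\delta^{-s/2}\eta^{1-15\kappa}\le CN^{-1+23\kappa}$. As $\kappa$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pam}]
The construction \eqref{eq:rot} makes sense under the present hypotheses. The range of $u$ is a compact interval inside the component $\mathcal O$ of $\{\sigma>0\}$ that contains the values of $u_0$. Given $\varrho>0$, choose compact intervals $J\subset{\rm int}\,J'$ with $J'\subset\mathcal O$, such that $u$ takes its values in $J$ with probability at least $1-\varrho$. Choose coefficients that satisfy Assumptions \ref{a2}--\ref{a3} and agree with $f,\sigma$ near $J'$. Let $u^\circ$ and $v^\circ$ be the corresponding solution and coupled scheme.

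For $0<\ell<\frac12$ we have $\|y\|_\infty\le\ell^{-1}\|y\|_*+\ell^\alpha[y]_\alpha$. So Theorem \ref{main} and Lemma \ref{lm:reg} show that $\max_n\|u^\circ_{t_n}-v^\circ_{t_n}\|_\infty\to0$ in probability. Hence, for large $N$ and $M$, with probability at least $1-2\varrho$ we have $u=u^\circ$ and all $v^\circ_{t_n}$ take their values in $J'$. On this event $v_{t_n}=v^\circ_{t_n}$ for all $n$, by induction and the locality of stochastic integrals. We conclude by Markov's inequality and Theorem \ref{main}, applied with $\varepsilon/2$.
\end{proof}

\section{Concluding remarks}\label{s6}
We have shown that the order barrier for multiplicative space-time white noise is tied to the comparison of processes driven by the same noise. After a suitable coupling, an explicit exponential integrator approximates the space averages of the solution with orders almost $\frac32$ in space and $\frac12$ in time. These are the best possible orders for its approximation space. The Malliavin calculus exhibits the cancellation in the accumulated truncation error, and the rotation carries this cancellation through the stochastic integral.

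The lower bound in Theorem \ref{main} concerns a common time step for all modes. We expect that smaller steps for the low modes reduce the cost from $\varrho^{-8/3-\varepsilon}$ to $\varrho^{-2-\varepsilon}$, but we have not proved this. Nor do we claim that the cost in Theorem \ref{point} is optimal.

The positivity of $\sigma$ is used in Lemma \ref{lm:rot}. Moment bounds in the setting of Corollary \ref{pam}, and coefficients that vanish along the solution, need further ideas. It would also be useful to have a fast implementation of the rotation between two discretization levels, since this would make the improved orders available to multilevel Monte Carlo methods.

\begin{thebibliography}{99}
\bibitem{AJK} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa, Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme, \emph{Ann. Appl. Probab.} 24 (2014), 1049--1080.
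\bibitem{ACQ} R. Anton, D. Cohen and L. Quer-Sardanyons, A fully discrete approximation of the one-dimensional stochastic heat equation, \emph{IMA J. Numer. Anal.} 40 (2020), 247--284.
\bibitem{AGK} L. Anzeletti, M. Gerencs\'er and H. Kremp, Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise, arXiv:2608.28727.
\bibitem{BP} R. F. Bass and E. A. Perkins, On uniqueness in law for parabolic SPDEs and infinite-dimensional SDEs, \emph{Electron. J. Probab.} 17 (2012), no. 36.
\bibitem{BD} C.-E. Br\'ehier and A. Debussche, Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient, \emph{J. Math. Pures Appl.} 119 (2018), 193--254.
\bibitem{CK} E. Carlen and P. Kr\'ee, $L^p$ estimates on iterated stochastic integrals, \emph{Ann. Probab.} 19 (1991), 354--368.
\bibitem{CJK} D. Conus, A. Jentzen and R. Kurniawan, Weak convergence rates of spectral Galerkin approximations for SPDEs with nonlinear diffusion coefficients, \emph{Ann. Appl. Probab.} 29 (2019), 653--716.
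\bibitem{CMT} A. B. Cruzeiro, P. Malliavin and A. Thalmaier, Geometrization of Monte-Carlo numerical analysis of an elliptic operator: strong approximation, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 481--486.
\bibitem{Davie} A. M. Davie, KMT theory applied to approximations of SDE, in \emph{Stochastic Analysis and Applications 2014}, Springer, 2014, 185--201.
\bibitem{DG} A. M. Davie and J. G. Gaines, Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations, \emph{Math. Comp.} 70 (2001), 121--134.
\bibitem{DGK} A. Djurdjevac, M. Gerencs\'er and H. Kremp, Higher order approximation of nonlinear SPDEs with additive space-time white noise, arXiv preprint, 2024.
\bibitem{DGK2} A. Djurdjevac, M. Gerencs\'er and H. Kremp, Higher order convergence rate in probability for approximations of the stochastic Burgers and Cahn--Hilliard equation, arXiv:2611.15228.
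\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some one-dimensional processes, \emph{Bernoulli} 16 (2010), 343--360.
\bibitem{GS} M. Girardi and W. Sweldens, A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces, \emph{J. Fourier Anal. Appl.} 3 (1997), 457--474.
\bibitem{Gyongy} I. Gy\"ongy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II, \emph{Potential Anal.} 11 (1999), 1--37.
\bibitem{HMW} M. Hairer, J. Maas and H. Weber, Approximating rough stochastic PDEs, \emph{Comm. Pure Appl. Math.} 67 (2014), 776--870.
\bibitem{HH} J. Hong and C. Huang, Super-convergence analysis on exponential integrator for stochastic heat equation driven by additive fractional Brownian motion, arXiv preprint, 2020.
\bibitem{JK} A. Jentzen and P. E. Kloeden, Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise, \emph{Proc. R. Soc. A} 465 (2009), 649--667.
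\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
\bibitem{Mueller} C. Mueller, On the support of solutions to the heat equation with noise, \emph{Stochastics Stochastics Rep.} 37 (1991), 225--245.
\bibitem{MGR} T. M\"uller-Gronbach and K. Ritter, Lower bounds and nonuniform time discretization for approximation of stochastic heat equations, \emph{Found. Comput. Math.} 7 (2007), 135--181.
\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential equations, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.
\end{thebibliography}

\end{document}
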